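\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SB}{SB}
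\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[Rational curves on twisted flag varieties]{Birational types of spaces of rational curves on twisted flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, over any field and in every curve class, the birational type of the space of maps from $\P^1$ to a twisted flag variety, and of the genus $0$ Kontsevich spaces with at least one marked point. Each is birational to the product of a projective space and an explicit twisted flag variety. We also show that this fails without a marked point.
\end{abstract}

\maketitle

\section{Introduction}

The rational curves of a fixed class on a complex flag variety are parametrized by a rational variety. Over a field that is not algebraically closed, the corresponding space may have no points at all. Its birational type then governs the fields over which such curves exist, and whether they can be written in terms of free parameters. In this paper, we find this birational type for every twisted flag variety and every curve class. The ground field $k$ is arbitrary.

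A \textit{twisted flag variety} is a variety $X$ over $k$ that becomes isomorphic, over a separable closure, to a quotient $G/P$ of a semisimple group by a smooth parabolic subgroup. Smooth quadrics and Severi--Brauer varieties are the first examples. For a curve class $\beta$, we write $\Mor_\beta(\P^1,X)$ for the space of morphisms $\P^1\to X$ of class $\beta$. We write $M_{0,m}(X,\beta)$ for the moduli space of maps of class $\beta$ from smooth $m$-pointed curves of genus $0$. It is a dense open subset of the Kontsevich space.

Over $\mathbb{C}$, these spaces are irreducible \cite{Tho,KP,Per}, and Kim and Pandharipande \cite{KP} show that they are rational. Their proof starts from a $\mathbb{C}^*$-action on $X$, and a twisted flag variety need not carry any nontrivial action of $\Gm$.

Over other fields, the known classifications concern special families. In \cite{KolQ}, Koll\'ar observes how little is known about these spaces over arbitrary fields, and settles the case of a smooth quadric $Q$ of dimension at least $3$. Up to a projective space factor, $\Mor_d(\P^1,Q)$ is birational to $Q$ for even $d$, and to the variety of lines on $Q$ for odd $d$. In \cite{KolSB}, he finds the stable birational types of the spaces of genus $0$ stable maps to Severi--Brauer varieties. More recently, Iyer \cite{Iye} asks when Kontsevich spaces are rational over $k$, and gives twisted examples whose automorphism-free locus has no $k$-point.

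To state the general answer, write $X=X_I$ as the variety of parabolic subgroups of type $I$ in a semisimple $k$-group $G$. Here $I$ is the set of simple roots of a Levi subgroup. A curve class is a sum of simple coroots $\beta=\sum_{\alpha\notin I}d_\alpha\alpha^\vee$, taken modulo the coroots of $I$. We always assume that $\beta$ is nonzero and Galois invariant, and that all $d_\alpha\ge 0$. By a lemma of Peterson and Woodward \cite{Woo}, $\beta$ has a unique representative $\lambda$ in the coroot lattice whose value on each positive root of the Levi subgroup is $0$ or $-1$. We set
\[ X_\beta=X_J,\qquad\text{where } J=\{\alpha\in I \mid \langle\alpha,\lambda\rangle=0\}. \]

\begin{theorem}\label{intro_main}(see Theorem \ref{main})
Let $X$ be a twisted flag variety over a field $k$, and let $\beta$ be a curve class. Let $M$ be $\Mor_\beta(\P^1,X)$, or $M_{0,m}(X,\beta)$ with $m\ge 1$. Then $M$ is birational over $k$ to $X_\beta\times\P^{N}$, where $N=\dim M-\dim X_\beta$.
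\end{theorem}

For quadrics, this is Koll\'ar's theorem. In general, the parity of the degree is replaced by the image of $\beta$ in a finite group $\Pi_I$, the fundamental group of the adjoint Levi subgroup. We obtain a complete answer to the rationality question for these spaces.

\begin{corollary}(see Corollaries \ref{rationality} and \ref{periodicity})
Let $M$ be as in Theorem \ref{intro_main}.
\begin{enumerate}
\item $M$ is rational over $k$ if and only if $X_\beta(k)\neq\emptyset$. In particular, $M$ is rational as soon as one morphism $\P^1\to X$ of class $\beta$ is defined over $k$.
\item The stable birational type of $M$ depends only on $X$ and on the image of $\beta$ in $\Pi_I$.
\end{enumerate}
\end{corollary}

Without a marked point, the source of the generic map can be a conic with no rational point, and other birational types appear.

\begin{theorem}(see Proposition \ref{odd}, Theorem \ref{unpointed} and Corollary \ref{counterexample})
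Suppose that a general map of class $\beta$ has trivial automorphism group scheme.
\begin{enumerate}
\item If a line bundle on $X$ has odd degree on $\beta$, then $M_{0,0}(X,\beta)$ is stably birational to $X_\beta$.
\item Let $G$ be quasi-split, and let $n$ be the number of roots $\alpha\notin I$ with $d_\alpha$ odd. If $n\le 5$, then $M_{0,0}(X,\beta)$ is stably rational. If $n\ge 3$, it is stably birational to the form of $M_{0,n}$ defined by the Galois action on these $n$ roots.
\item There are examples where $X_\beta$ is rational and $M_{0,0}(X,\beta)$ is not stably rational.
\end{enumerate}
\end{theorem}

Theorem \ref{unpointed} is somewhat more general than (2), but we do not classify all the spaces $M_{0,0}(X,\beta)$. In particular, we do not treat unpointed curves of even degree on quadrics that contain no line over $k$. Some of these cases are studied in \cite{KolQ}.

The proof of Theorem \ref{intro_main} has two steps. A map $\P^1\to G/P$ gives a principal bundle on $\P^1$ under the Levi subgroup. For a general map, this bundle is as balanced as its degree allows, and its Harder--Narasimhan reduction lifts the curve to $X_\beta$. Over $\mathbb{C}$, this step is essentially due to Woodward \cite{Woo}. We then evaluate the lifted curve at the marked point. The generic fiber of the evaluation map parametrizes torsors under a unipotent group scheme on $\P^1$. These torsors are built from successive extension classes, and each class can be chosen freely. This presents the fiber as a quotient of an open subset of affine space by a triangular action, so it is rational by a lemma of Miyata \cite{Miy}. The reparametrizations of the curve act triangularly too, as long as they fix a point.

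\subsection*{Organization of the paper}

Section 2 fixes notation, computes $X_\beta$ in examples, and collects lemmas on principal bundles and triangular actions. In Section 3, we lift a general curve to $X_\beta$. Section 4 shows that the lifted curves through a point form a rational variety. In Section 5, we prove Theorem \ref{intro_main} and its corollaries. Section 6 deals with curves without marked points.

\section{Preliminaries}

\subsection{Flag varieties}\label{flag}

Let $G$ be a simply connected semisimple group over $k$. Let $R$ be its root system, $\Delta$ the set of simple roots, and $Q^\vee$ the coroot lattice. Over a separably closed extension of $k$, any choice of a maximal torus and a Borel subgroup $T\subset B$ identifies $Q^\vee$ with the cocharacter lattice of $T$. The absolute Galois group of $k$ acts on $\Delta$ and $Q^\vee$ by the $*$-action.

For $I\subset\Delta$, let $R_I$ be the root subsystem generated by $I$, with positive roots $R_I^+$ and coroot lattice $Q_I^\vee$. Let $P_I=L_I\ltimes U_I$ be the standard parabolic subgroup whose Levi subgroup has root system $R_I$. If $I$ is Galois stable, the parabolic subgroups of type $I$ form a projective $k$-variety $X_I$, which is a form of $G/P_I$. Every twisted flag variety arises in this way \cite{Dem}.

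We use the following facts from \cite[Exp.~XXVI]{SGA3}. Let $x$ be a point of $X_I$ over a field $K$, with stabilizer $P\subset G_K$. Then $P$ has a Levi decomposition $L\ltimes U$ over $K$. There is a filtration
\begin{equation}\label{filtration}
U=U_1\supset U_2\supset\cdots\supset U_{r+1}=1
\end{equation}
by smooth normal $K$-subgroups of $P$ such that $U_i/U_{i+1}$ is central in $U/U_{i+1}$ and is a vector group on which $L$ acts linearly. The same holds for the unipotent radical $U^-$ of the opposite parabolic subgroup, and $u\mapsto ux$ is an open immersion of $U^-$ in $(X_I)_K$. In particular, a twisted flag variety with a rational point is rational.

We also use the Lang--Nishimura lemma: if there is a rational map from a variety with a smooth $K$-point to a proper variety, then the latter has a $K$-point.

\begin{lemma}\label{stable_flags}
Two twisted flag varieties $Y$ and $Y'$ are stably birational if and only if each has a point over the function field of the other.
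\end{lemma}
\begin{proof}
If both points exist, then $Y\times Y'$ is birational to $Y\times\P^{\dim Y'}$ and to $Y'\times\P^{\dim Y}$. The converse follows from the Lang--Nishimura lemma.
\end{proof}

\subsection{Spaces of rational curves}\label{spaces}

Let $X=X_I$. Over a separably closed field, a map $f$ from a smooth projective curve to $G/P_I$ pulls back $G\to G/P_I$ to a $P_I$-bundle $\cP_f$. Let $\cL_f=\cP_f/U_I$ be the induced $L_I$-bundle. The \textit{class} of $f$ is the element $\beta\in Q^\vee/Q_I^\vee$ such that
\[ \deg\cL_f(\chi)=-\langle\chi,\beta\rangle\quad\text{for every character $\chi$ of $L_I$}. \]
If $\beta=\sum_{\alpha\notin I}d_\alpha\alpha^\vee$, then $d_\alpha$ is the degree of the Schubert divisor $D_\alpha$ on the curve. As in the introduction, a \textit{curve class} is a nonzero Galois invariant $\beta$ with all $d_\alpha\ge 0$. A class that is not invariant is covered by passing to its field of definition.

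The tangent bundle of $X$ is globally generated. Hence $\Mor_\beta(\P^1,X)$ is smooth of dimension $\dim X-K_X\cdot\beta$. It is not empty, because over $\bar k$ a chain of translates of Schubert curves of total class $\beta$ can be smoothed \cite[II.7]{KolBook}.

Let $S_1\supset S_2\supset S_3=1$ be the subgroups of $\PGL_2$ that fix the first one, two and three of the points $\infty,0,1$. They are split solvable groups. For $1\le m\le 3$, the coarse moduli space $M_{0,m}(X,\beta)$ is the quotient of $\Mor_\beta(\P^1,X)$ by $S_m$, and its rational functions are the $S_m$-invariant rational functions. For $m\ge 3$, we have
\begin{equation}\label{many_points}
M_{0,m}(X,\beta)\cong\Mor_\beta(\P^1,X)\times M_{0,m},
\end{equation}
where $M_{0,m}$ is open in $\A^{m-3}$.

\subsection{The flag variety of a curve class}

Let $\Pi_I$ be the quotient of the coweight lattice of $R_I$ by $Q_I^\vee$. Restricting the pairing with roots to $R_I$ defines a homomorphism $Q^\vee/Q_I^\vee\to\Pi_I$.

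\begin{lemma}\label{PW}(Peterson--Woodward \cite{Woo})
Every $\beta\in Q^\vee/Q_I^\vee$ has a unique representative $\lambda\in Q^\vee$ with $\langle\alpha,\lambda\rangle\in\{0,-1\}$ for all $\alpha\in R_I^+$. These values depend only on the image of $\beta$ in $\Pi_I$.
\end{lemma}
\begin{proof}
Restriction to $R_I$ maps the representatives of $\beta$ bijectively onto a coset of $Q_I^\vee$ in the coweight lattice of $R_I$. Every such coset contains exactly one coweight whose values on $R_I^+$ lie in $\{0,1\}$ \cite[VIII, \S7.3]{Bou}. Apply this to $-\beta$.
\end{proof}

If $\beta$ is a curve class, then $\lambda$ is Galois invariant by uniqueness. So the set $J=\{\alpha\in I\mid\langle\alpha,\lambda\rangle=0\}$ is Galois stable, and $X_\beta=X_J$ and the projection $X_\beta\to X$ are defined over $k$. Writing roots as sums of simple roots, we get
\begin{equation}\label{values}
\langle\alpha,\lambda\rangle=0\ \text{ for }\alpha\in R_J,\qquad \langle\alpha,\lambda\rangle=-1\ \text{ for }\alpha\in R_I^+\setminus R_J^+.
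\end{equation}

\begin{example}\label{ex_quadric}
Let $X$ be a smooth quadric of dimension at least $3$, and let $\beta$ have degree $d$. In the usual coordinates for types $B$ and $D$, we have $\lambda=de_1$ for even $d$, and $\lambda=de_1-e_2$ for odd $d$. Thus $X_\beta=X$ for even $d$. For odd $d$, $X_\beta$ is the variety of pairs of a line on $X$ and a point on it.
\end{example}

\begin{example}\label{ex_SB}
Let $\mathcal{A}$ be a central simple algebra of degree $n$. Let $X=\SB_r(\mathcal{A})$ be its variety of right ideals of reduced dimension $r$, which is a form of the Grassmannian of $r$-planes in $n$-space. Write the degree as $d=ar+i=b(n-r)+j$, with $0\le i<r$ and $0\le j<n-r$. Then
\[ \lambda=(\underbrace{a,\ldots,a}_{r-i},\underbrace{a+1,\ldots,a+1}_{i};\underbrace{-b-1,\ldots,-b-1}_{j},\underbrace{-b,\ldots,-b}_{n-r-j}). \]
So $X_\beta$ is the variety of flags of right ideals of reduced dimensions $r-i$, $r$ and $r+j$.
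\end{example}

\begin{example}\label{ex_E7}
Let $G$ have type $E_7$, and let $I=\Delta\setminus\{\alpha_7\}$ in the numbering of \cite{Bou}. Then $R_I$ has type $E_6$ and $\Pi_I\cong\mathbb{Z}/3$. For degree $d\equiv 0,1,2 \pmod 3$, the set $J$ is $I$, $I\setminus\{\alpha_6\}$ and $I\setminus\{\alpha_1\}$, respectively.
\end{example}

\subsection{Principal bundles on the line}

A \textit{framing} of a principal bundle on $\P^1\times Z$ is a trivialization along $\{\infty\}\times Z$. The next two lemmas are standard.

\begin{lemma}\label{framing}
Let $H$ be a smooth affine group over a field, and let $\cH$ be an $H$-bundle on $\P^1\times Z$. The points of $Z$ over which $\cH$ is geometrically trivial form an open set. If this set is all of $Z$, then every framing of $\cH$ extends uniquely to a trivialization.
\end{lemma}
\begin{proof}
Let $\Sigma\to Z$ be the scheme of sections of $\cH$ over the fibers of $\P^1\times Z\to Z$. The normal bundle of a section is trivial, so its $H^1$ vanishes and $\Sigma\to Z$ is smooth. Its image is the set in question, which is therefore open. Since $H$ is affine, every map $\P^1\times Z'\to H$ factors through $Z'$. So $\Sigma$ is an $H$-torsor over its image. Evaluation at $\infty$ is then a map of $H$-torsors, hence an isomorphism.
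\end{proof}

Over $\bar k$, let $\cE_\lambda$ be the $T$-bundle induced from $\cO(-1)$ by $\lambda:\Gm\to T$. The line bundle attached to a weight $\chi$ is $\cO(-\langle\chi,\lambda\rangle)$.

\begin{lemma}\label{generic_bundle}
Let $\Bun$ be the stack over $\bar k$ of $L_I$-bundles $\cL$ on $\P^1$ with $\deg\cL(\chi)=-\langle\chi,\beta\rangle$ for all characters $\chi$ of $L_I$. Let $\lambda$ be as in Lemma \ref{PW}. The condition $H^1(\ad\cL)=0$ defines a dense open substack of $\Bun$. A geometric point $\cL$ satisfies it if and only if $\cL$ is induced from $\cE_\lambda$.
\end{lemma}
\begin{proof}
The stack of $L_I$-bundles on $\P^1$ is smooth, and its connected components are indexed by $\pi_1(L_I)=Q^\vee/Q_I^\vee$, in any characteristic \cite{DS,Hof}. This group is dual to the character group of $L_I$. So $\Bun$ is one component, and it is irreducible. If $H^1(\ad\cL)=0$, then the map from a point to $\Bun$ defined by $\cL$ is smooth, so it has open image. Any two such bundles are therefore isomorphic, and the same argument applies over any algebraically closed extension. Finally, the adjoint bundle of the $L_I$-bundle induced from $\cE_\lambda$ is a sum of copies of $\cO(-1)$, $\cO$ and $\cO(1)$, so its $H^1$ vanishes.
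\end{proof}

\subsection{Triangular actions}

The following is a form of Miyata's lemma \cite{Miy}. We recall the proof.

\begin{lemma}\label{triangular}
Let $K$ be an infinite field, and let $\Gamma$ be a split connected solvable $K$-group acting on a tower
\[ A_r\to A_{r-1}\to\cdots\to A_0=\Spec K. \]
Suppose that each $A_i\to A_{i-1}$ is a torsor under a finite-dimensional representation $V_i$ of $\Gamma$, with $\gamma(a+v)=\gamma a+\gamma v$. Then $K(A_r)^\Gamma$ is purely transcendental over $K$.
\end{lemma}
\begin{proof}
Each $V_i$ has a complete $\Gamma$-stable flag over $K$ \cite[\S15]{Bor}. After refining the tower, we may assume that $\dim V_i=1$. Torsors under $\mathbb{G}_a$ over affine schemes are trivial, so $K[A_i]=K[A_{i-1}][x]$, and each element of $\Gamma(K)$ sends $x$ to a polynomial of degree $1$ in $x$. Since $\Gamma(K)$ is dense in $\Gamma$, the two have the same invariants. Put $E=K(A_{i-1})$. By induction, it suffices to show that $E(x)^\Gamma$ is either $E^\Gamma$, or $E^\Gamma(p)$ for some $p\in E[x]$ of positive degree.

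An element of $E(x)$ is uniquely the sum of a polynomial and a rational function of negative degree. If it is invariant, so are both summands. Inverting the second summand and repeating, we find that its continued fraction expansion consists of invariant polynomials. So $E(x)^\Gamma$ is generated by $E[x]^\Gamma$. If this ring is larger than $E^\Gamma$, choose $p$ in it of least positive degree. An invariant polynomial is uniquely a sum $\sum c_jp^j$ with $\deg c_j<\deg p$. The $c_j$ are invariant by uniqueness, so they lie in $E^\Gamma$.
\end{proof}

\section{Lifting a general curve}

Fix $X=X_I$ and a curve class $\beta$, with $\lambda$ and $J$ as above. The Lie algebras of the Levi quotients of the stabilizers form a vector bundle on $X$ defined over $k$, whose pullback by a map $f$ is $\ad\cL_f$. So the condition $H^1(\ad\cL_f)=0$ defines an open $k$-subscheme
\[ \Mor^\circ_\beta(\P^1,X)\subset\Mor_\beta(\P^1,X), \]
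which is stable under $\PGL_2$. Over $\mathbb{C}$, the results of this section are essentially in \cite{Woo}. We give proofs that work in every characteristic.

\begin{lemma}\label{dense}
The open set $\Mor^\circ_\beta(\P^1,X)$ is dense.
\end{lemma}
\begin{proof}
We may work over $\bar k$. The space of maps to $G/P_I$ is the fiber over the trivial bundle of the map $\Bun_{P_I}\to\Bun_G$ between stacks of bundles on $\P^1$. The trivial $G$-bundle has $H^1(\ad)=0$, so $f\mapsto\cP_f$ is a smooth map to $\Bun_{P_I}$. The map of smooth stacks $\Bun_{P_I}\to\Bun_{L_I}$ is also smooth, because $H^1(\ad\cP)\to H^1(\ad(\cP/U_I))$ is surjective on a curve. Hence $f\mapsto\cL_f$ is open, and Lemma \ref{generic_bundle} gives the claim.
\end{proof}

Let $Y=X_\beta$, and denote the image of $\lambda$ in $Q^\vee/Q_J^\vee$ again by $\lambda$. By \eqref{values}, the representative of this class given by Lemma \ref{PW} is $\lambda$ itself. So the geometric points of $\Mor^\circ_\lambda(\P^1,Y)$ are the maps whose $L_J$-bundle is induced from $\cE_\lambda$.

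\begin{proposition}\label{lifting}
Composition with $Y\to X$ defines a $\PGL_2$-equivariant open immersion
\[ \Mor^\circ_\lambda(\P^1,Y)\longrightarrow\Mor_\beta(\P^1,X) \]
with dense image.
\end{proposition}
\begin{proof}
The map is defined over $k$ and is equivariant. We check the other assertions over $\bar k$.

Let $g\in\Mor^\circ_\lambda(\P^1,Y)$, and let $f$ be its image. Every $P_J$-module has a filtration whose graded pieces are $L_J$-modules. So the vector bundle associated with it and $\cP_g$ is filtered by the line bundles $\cO(-\langle\chi,\lambda\rangle)$, where $\chi$ runs over its weights. We apply this to the sequence of $P_J$-modules
\[ 0\longrightarrow\mathfrak{p}_J/\mathfrak{u}_I\longrightarrow\mathfrak{p}_I/\mathfrak{u}_I\longrightarrow\mathfrak{p}_I/\mathfrak{p}_J\longrightarrow 0, \]
which gives a sequence of vector bundles
\[ 0\longrightarrow\cQ_g\longrightarrow\ad\cL_f\longrightarrow g^*T_{Y/X}\longrightarrow 0. \]
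The nonzero weights of the first module lie in $R_J\cup R_I^+$. Those of the last are the negatives of the roots in $R_I^+\setminus R_J^+$. By \eqref{values}, $\cQ_g$ is filtered by copies of $\cO$ and $\cO(1)$, and $g^*T_{Y/X}$ is filtered by copies of $\cO(-1)$.

In particular, $g^*T_{Y/X}$ has no cohomology. So the differential $H^0(g^*T_Y)\to H^0(f^*T_X)$ is bijective, and our map of smooth schemes is \'etale.

Suppose that $g'\in\Mor^\circ_\lambda(\P^1,Y)$ also maps to $f$. Then $\Hom(\cQ_g,g'^*T_{Y/X})=0$, so $\cQ_g=\cQ_{g'}$ inside $\ad\cL_f$. Now, a $\bar k$-point of $P_I/P_J$ is determined by the corresponding translate of $\mathfrak{p}_J/\mathfrak{u}_I$. Indeed, a subgroup of $P_I(\bar k)$ strictly containing $P_J(\bar k)$ contains a representative of a reflection $s_\alpha$ with $\alpha\in I\setminus J$. This element sends $\mathfrak{g}_\alpha$ to $\mathfrak{g}_{-\alpha}$, so it does not preserve $\mathfrak{p}_J/\mathfrak{u}_I$. Thus $g$ and $g'$ agree at every point, and $g=g'$. An \'etale map of varieties that is injective on $\bar k$-points is an open immersion.

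Finally, let $f\in\Mor^\circ_\beta(\P^1,X)$. By Lemma \ref{generic_bundle}, $\cL_f$ is induced from $\cE_\lambda$. This gives a reduction of $\cL_f$ to $P_J\cap L_I$, and so a reduction of $\cP_f$ to $P_J$ whose $L_J$-bundle is induced from $\cE_\lambda$. This reduction is a lift of $f$ to $\Mor^\circ_\lambda(\P^1,Y)$. By Lemma \ref{dense}, the image is dense.
\end{proof}

\section{Curves through a point}

We keep the notation $Y=X_\beta$. Let $K$ be an infinite extension of $k$, let $y\in Y(K)$, and let
\[ F=\{g\in\Mor^\circ_\lambda(\P^1,Y)_K\mid g(\infty)=y\} \]
be the fiber of evaluation at $\infty$. The scheme $F$ is not empty, by Proposition \ref{lifting} and the homogeneity of $Y$. The group $S_1$ acts on it. We describe $F$ by bundles under a parabolic subgroup, as in the theory of zastava spaces \cite{BFGM}.

Let $P=L\ltimes U\subset G_K$ be the stabilizer of $y$. Over a separable closure of $K$, choose $T\subset L$ and $T\subset B\subset P$. By \eqref{values}, the cocharacter $\lambda$ of $T$ is central in $L$. Any two choices of $(T,B)$ are conjugate under $L$, so they give the same homomorphism $\Gm\to L$. As $\lambda$ is Galois invariant, this homomorphism is defined over $K$.

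Let $\cE$ be the $L$-bundle on $\P^1_K$ induced from $\cO(-1)$ by $\lambda$. Choose a nonzero vector in the line $\infty\subset K^2$, and identify $S_1$ with its stabilizer in $\mathrm{GL}_2$. The vector gives a framing of $\cE$, and $S_1$ acts on $\cE$ preserving this framing. Let
\[ \cU=\cE\times^LU \]
be the twist of $U$ by $\cE$. It is an $S_1$-equivariant smooth affine group scheme over $\P^1_K$. Torsors under $\cU$ are the same as $P$-bundles $\cP$ together with an isomorphism $\cP/U\cong\cE$. In particular, each one induces a $G$-bundle.

\begin{lemma}\label{based}
For a $K$-scheme $Z$, the set $F(Z)$ is identified with the set of isomorphism classes of framed $\cU$-torsors on $\P^1\times Z$ whose induced $G$-bundle is trivial on every geometric fiber. The identification is functorial and $S_1$-equivariant, and these framed torsors have no nontrivial automorphisms.
\end{lemma}
\begin{proof}
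A map $g:\P^1\times Z\to G_K/P$ is the same as a $P$-bundle $\cP$ with a trivialization of the induced $G$-bundle. The condition $g(\infty)=y$ says that, along $\infty$, this trivialization comes from a framing of $\cP$. By Lemma \ref{framing}, the framing determines the trivialization, and every framing occurs. So the maps with $g(\infty)=y$ correspond to the framed $P$-bundles whose $G$-bundle is trivial on geometric fibers, and these have no nontrivial automorphisms.

Such a map lies in $F(Z)$ exactly when $\cP/U$ is isomorphic to $\cE$ on every geometric fiber. Since $\lambda$ is central, we can twist $L$-bundles by $\cO(1)$ along $\lambda$, and this makes $\cE$ trivial. Lemma \ref{framing} then shows that there is a unique isomorphism $\cP/U\cong\cE$ respecting the framings. This turns $\cP$ into a framed $\cU$-torsor. The construction is reversible, and uniqueness gives functoriality and equivariance.
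\end{proof}

\begin{example}
Let $Y=X$ be a quadric of dimension $n\ge 3$, and let the degree $d$ be even. Then $U$ is a vector space of dimension $n$, and $\cU=U\otimes\cO(-d)$. So $F$ is an open subset of the vector space $U\otimes H^1(\cO(-d-1))$, which has dimension $nd$. Taking for $y$ the generic point of $X$, we find that $\Mor_d(\P^1,X)$ is birational to $X\times\P^{nd}$.
\end{example}

In general, $U$ is not commutative, and a framed $\cU$-torsor can have automorphisms when its $G$-bundle is not trivial. We remove them by trivializing the torsor to higher order at $\infty$.

\begin{proposition}\label{fiber}
The scheme $F$ is geometrically integral. For $m=1,2,3$, the field $K(F)^{S_m}$ is purely transcendental over $K$.
\end{proposition}
\begin{proof}
Twisting \eqref{filtration} by $\cE$ gives an $S_1$-equivariant filtration $\cU=\cU_1\supset\cdots\supset\cU_{r+1}=1$. Each quotient $\cV_i=\cU_i/\cU_{i+1}$ is an $S_1$-equivariant vector bundle, and is central in $\cU/\cU_{i+1}$. Choose a divisor $D=\ell\cdot\infty$, with $\ell\ge 1$, such that
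\[ H^0(\P^1,\cV_i(-D))=0\quad\text{for all } i, \]
and put $V_i=H^1(\P^1,\cV_i(-D))$. Since $S_1$ preserves $D$, it acts linearly on $V_i$.

For a $K$-scheme $Z$, let $A_i(Z)$ be the set of isomorphism classes of $\cU/\cU_{i+1}$-torsors on $\P^1\times Z$ with a trivialization along $D\times Z$. Let $\cG_i$ be the sheaf, on the \'etale site of $\P^1\times Z$, of sections of $\cU/\cU_{i+1}$ that restrict to the identity on $D\times Z$. Since our group schemes are smooth, their sections over $D\times Z$ extend locally. It follows that $A_i(Z)=H^1(\P^1\times Z,\cG_i)$, and that we have central extensions
\begin{equation}\label{central}
1\longrightarrow\cV_i(-D)\longrightarrow\cG_i\longrightarrow\cG_{i-1}\longrightarrow 1.
\end{equation}
An automorphism of a $\cG_i$-torsor that is trivial on the induced $\cG_{i-1}$-torsor is a section of $\cV_i(-D)$, so it is the identity. By induction, $\cG_i$-torsors have no nontrivial automorphisms. In particular, $A_i$ is a sheaf.

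Let $Z$ be affine. Then $H^1(\P^1\times Z,\cV_i(-D))=V_i\otimes\cO(Z)$ and $H^2(\P^1\times Z,\cV_i(-D))=0$. By the cohomology sequence of \eqref{central} \cite[Chapters III and IV]{Gir}, the map $A_i(Z)\to A_{i-1}(Z)$ is surjective, and its fibers are the orbits of $V_i\otimes\cO(Z)$. The stabilizer of a torsor is the image of the automorphism group of the induced $\cG_{i-1}$-torsor, so it is trivial. Thus $A_i\to A_{i-1}$ is a $V_i$-torsor. Starting from $A_0=\Spec K$, we see that each $A_i$ is represented by an affine space.

Let $H$ be the $K$-group of sections of $\cU$ over $D$ that restrict to the identity at $\infty$. It is filtered by the vector groups $\ker(H^0(\cV_i|_D)\to\cV_i|_\infty)$, so it is split unipotent. It acts on each $A_i$ by changing the trivialization along $D$, and this action commutes with that of $V_i$. Together with the action of $S_m$, we get an action of the split solvable group $H\rtimes S_m$ on the tower $A_r\to\cdots\to A_0$. It satisfies the hypotheses of Lemma \ref{triangular}.

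Let $A^\circ\subset A_r$ be the locus where the induced $G$-bundle is geometrically trivial. It is open by Lemma \ref{framing}, and it is stable under $H\rtimes S_m$. By Lemma \ref{based}, restricting the trivialization from $D$ to $\infty$ defines an $S_m$-equivariant map $A^\circ\to F$. A framing extends to $D$ locally on the base, and $H$ acts simply transitively on its extensions. So $A^\circ\to F$ is an $H$-torsor. In particular, $A^\circ$ is not empty, $F$ is geometrically integral, and
\[ K(F)^{S_m}=K(A_r)^{H\rtimes S_m}. \]
This field is purely transcendental over $K$ by Lemma \ref{triangular}.
\end{proof}

\section{The classification}

\begin{theorem}\label{main}
Let $X$ be a twisted flag variety over $k$, and let $\beta$ be a curve class. Let $M$ be $\Mor_\beta(\P^1,X)$, or $M_{0,m}(X,\beta)$ with $m\ge 1$. Then $M$ is geometrically integral, and $k(M)$ is a purely transcendental extension of $k(X_\beta)$.
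\end{theorem}
\begin{proof}
By \eqref{many_points}, it suffices to treat $M_{0,m}(X,\beta)$ for $m=1,2,3$. By Proposition \ref{lifting}, we may replace $\Mor_\beta(\P^1,X)$ by its dense open subset $\Mor^\circ_\lambda(\P^1,Y)$, where $Y=X_\beta$.

Evaluation at $\infty$ is a $G$-equivariant and $S_m$-invariant map $\Mor^\circ_\lambda(\P^1,Y)\to Y$. Since $G$ is connected and acts transitively on $Y$, every geometric component of the source dominates $Y$. Let $K=k(Y)$. This field is infinite, because $\beta\neq 0$ forces $\dim Y>0$. The generic fiber of the evaluation map is the scheme $F$ of Section 4, for the generic point $y\in Y(K)$. By Proposition \ref{fiber}, it is geometrically integral. Hence so is the smooth scheme $\Mor^\circ_\lambda(\P^1,Y)$, and
\[ k(M_{0,m}(X,\beta))=K(F)^{S_m} \]
is purely transcendental over $K$.
\end{proof}

\begin{corollary}\label{rationality}
For $M$ as in Theorem \ref{main}, the following are equivalent:
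\begin{enumerate}
\item $M$ is rational over $k$;
\item $M$ is stably rational over $k$;
\item $M$ is unirational over $k$;
\item $X_\beta(k)\neq\emptyset$.
\end{enumerate}
They hold if there is a $k$-morphism $\P^1\to X$ of class $\beta$, and the converse is true when $k$ is infinite. They always hold when $k$ is finite.
\end{corollary}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Theorem \ref{main} gives a rational map $M\dashrightarrow X_\beta$, so (3) implies (4) by the Lang--Nishimura lemma. If (4) holds, then $X_\beta$ is rational, and so is $M$.

A $k$-morphism of class $\beta$ is a smooth $k$-point of $\Mor_\beta(\P^1,X)$, so it also gives (4). Conversely, a rational variety over an infinite field has a rational point. Over a finite field, $G$ is quasi-split by Lang's theorem, so (4) holds.
\end{proof}

\begin{corollary}\label{periodicity}
Let $M$ and $M'$ be spaces as in Theorem \ref{main}, for pairs $(X,\beta)$ and $(X',\beta')$ over $k$.
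\begin{enumerate}
\item $M$ and $M'$ are stably birational if and only if each of $X_\beta$ and $X'_{\beta'}$ has a point over the function field of the other.
\item Suppose that $X=X'=X_I$, that $\beta$ and $\beta'$ have the same image in $\Pi_I$, and that $N=\dim M'-\dim M\ge 0$. Then $M'$ is birational to $M\times\P^N$.
\end{enumerate}
In particular, the spaces attached to $X_I$ fall into at most $|\Pi_I|$ stable birational classes.
\end{corollary}
\begin{proof}
Part (1) follows from Theorem \ref{main} and Lemma \ref{stable_flags}. In part (2), we have $X_\beta=X_{\beta'}$ by Lemma \ref{PW}, and Theorem \ref{main} applies.
\end{proof}

\begin{example}
Let $X=\SB_r(\mathcal{A})$ be as in Example \ref{ex_SB}, and put $e=\gcd(r,n,d)$. The variety $X_\beta$ has a point over a field $K$ exactly when the index of $\mathcal{A}_K$ divides $r-i$, $r$ and $r+j$. Since the index divides $n$, this says that it divides $e$. So $\Mor_d(\P^1,\SB_r(\mathcal{A}))$ is stably birational to $\SB_e(\mathcal{A})$, and it is rational if and only if the index of $\mathcal{A}$ divides both $r$ and $d$.
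\end{example}

\begin{example}
In Example \ref{ex_E7}, suppose that $G$ has anisotropic kernel of type $E_6$. Then $X$ is rational, and $X_J(k)=\emptyset$ for $J\subsetneq I$. So $\Mor_d(\P^1,X)$ is rational when $3$ divides $d$, and has no $k$-point otherwise.
\end{example}

\section{Curves without marked points}

Whenever we discuss $M_{0,0}(X,\beta)$, we assume that a general map of class $\beta$ has trivial automorphism group scheme. This holds, for instance, if a general map is birational onto its image. There is then a universal map from a smooth conic over a dense open subset of $M_{0,0}(X,\beta)$.

\begin{proposition}\label{odd}
If a line bundle on $X$ has odd degree on $\beta$, then $M_{0,0}(X,\beta)\times\P^1$ is birational to the product of $X_\beta$ and a projective space.
\end{proposition}
\begin{proof}
The generic fiber of $M_{0,1}(X,\beta)\to M_{0,0}(X,\beta)$ is a conic with a line bundle of odd degree, so it is isomorphic to $\P^1$. Now apply Theorem \ref{main}.
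\end{proof}

Let $X=X_I$. For $\alpha\in\Delta\setminus I$, let $k_\alpha$ be the field of definition of $\alpha$. We say that $X$ \textit{has enough lines} if $X(k)\neq\emptyset$ and, for each $\alpha\notin I$, there is a morphism $\P^1\to X$ of class $\alpha^\vee$ over $k_\alpha$. If $G$ is quasi-split, the Schubert curves show that $X$ has enough lines.

Let $E$ be the \'etale $k$-algebra corresponding to the Galois set $\{\alpha\notin I\mid d_\alpha\text{ is odd}\}$, and let $n$ be its degree. For a smooth conic $C$ over an extension $K$ of $k$, let $C^E$ be the Weil restriction of $C_{E\otimes K}$ to $K$. It is a form of $C^n$. In the next proof, we describe a map to a flag variety by its polar parts. This description is well known over $\mathbb{C}$, see \cite{BHMM}.

\begin{proposition}\label{conic}
If $X$ has enough lines, then $\Mor_\beta(C,X_K)$ is stably birational to $C^E$ over $K$.
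\end{proposition}
\begin{proof}
Fix $x\in X(k)$, and identify the group $U^-$ of Section \ref{flag} with the open cell $U^-x$. Over a separable closure, the complement of this cell is the union of the Schubert divisors $D_\alpha$, and each $D_\alpha$ is stable under $U^-$.

Let $\Lambda_\alpha$ be the $k_\alpha$-scheme of maps $g:\P^1\to X$ of class $\alpha^\vee$ with $g(\infty)=x$ and $g(0)\in D_\alpha$. The map $(u,c,g)\mapsto u\,g(t-c)$ identifies $U^-\times\A^1\times\Lambda_\alpha$ with the open subset of $\Mor_{\alpha^\vee}(\P^1,X_{k_\alpha})$ where $\infty$ maps to the open cell. By Corollary \ref{rationality}, $\Lambda_\alpha$ is stably rational over $k_\alpha$.

Let $\Div_\beta$ be the form of $\prod_{\alpha\notin I}\Sym^{d_\alpha}C$ defined by the Galois action on $\Delta\setminus I$. It is a product of Weil restrictions of symmetric powers of $C$. Now $\Sym^dC$ is a Severi--Brauer variety of Brauer class $d[C]$. It is a projective space for even $d$, and is stably birational to $C$ for odd $d$. Weil restriction along finite separable extensions preserves stable birational equivalence. So $\Div_\beta$ is stably birational to $C^E$.

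Let $K_1=K(\Div_\beta)$. On the open set of maps that meet the open cell, $f\mapsto(f^*D_\alpha)_\alpha$ defines a morphism to $\Div_\beta$. Let $Z$ be its fiber over $\Spec K_1$. By Theorem \ref{main}, $\Mor_\beta(C,X_K)$ is integral, so $Z$ is integral unless it is empty. It suffices to show that $Z$ is not empty and is stably rational over $K_1$.

Let $K'$ be an extension of $K_1$. For a closed point $w$ of $C_{K'}$, let $\cO_w$ be the completed local ring and $F_w$ its fraction field. A \textit{polar part} at $w$ is a class in $U^-(\cO_w)\backslash U^-(F_w)$. Its orders of contact with the $D_\alpha$ are well defined, since $U^-$ preserves these divisors. They all vanish exactly for the trivial polar part. Taking polar parts defines a bijection
\begin{equation}\label{polar}
U^-(K')\backslash U^-(K'(C))\longrightarrow{\prod_w}'\,U^-(\cO_w)\backslash U^-(F_w),
\end{equation}
where almost all components on the right are trivial. Indeed, if $f$ and $f'$ have the same polar parts, then $f'f^{-1}$ is regular on $C_{K'}$, hence constant. For a vector group in place of $U^-$, surjectivity follows from $H^1(C,\cO_C)=0$. It follows for $U^-$ by induction on its central filtration: we match the polar parts modulo a central vector subgroup, lift, and correct by a rational map to that subgroup.

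The generic point of $\Div_\beta$ is a divisor $\Sigma\subset C_{K_1}$ that is \'etale over $K_1$. Each point $w\in\Sigma$ is labeled by a root $\alpha(w)$ defined over its residue field $\kappa(w)$. Choose an isomorphism $C_{\kappa(w)}\cong\P^1$ sending the tautological point to $0$. Over any extension of $\kappa(w)$, the bijection \eqref{polar} for $\P^1$ identifies the points of $\Lambda_{\alpha(w)}$ with the polar parts at $0$ that have order $1$ along $D_{\alpha(w)}$ and order $0$ along the other divisors. Put
\[ \Lambda=\prod_{w\in\Sigma}\Res_{\kappa(w)/K_1}\big((\Lambda_{\alpha(w)})_{\kappa(w)}\big), \]
which is stably rational over $K_1$. Applying \eqref{polar} to $C$, we get bijections $U^-(K')\backslash Z(K')\cong\Lambda(K')$ that are functorial in $K'$. Here $U^-(K')$ acts freely on $Z(K')$.

For each scheme point $\xi\in\Lambda$, choose $f_\xi\in Z(\kappa(\xi))$ lying over it. The morphism
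\[ \coprod_{\xi\in\Lambda}U^-_{\kappa(\xi)}\longrightarrow Z,\qquad u\longmapsto uf_\xi, \]
is bijective on $K'$-points for every field $K'$. So it is a bijection on scheme points that preserves residue fields. In particular, $Z$ is not empty. Comparing the points of largest transcendence degree on the two sides, we get $K_1(Z)\cong K_1(U^-\times\Lambda)$. Hence $Z$ is stably rational.
\end{proof}

For $n\ge 3$, let $M_{0,n}^E$ be the moduli space of smooth conics with a closed embedding of $\Spec E$. It is the form of $M_{0,n}$ obtained by permuting the marked points.

\begin{theorem}\label{unpointed}
Suppose that $X$ has enough lines.
\begin{enumerate}
\item If $n\le 5$, then $M_{0,0}(X,\beta)$ is stably rational.
\item If $n\ge 3$, then $M_{0,0}(X,\beta)$ is stably birational to $M_{0,n}^E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal{M}$ be the variety of pairs consisting of a smooth conic $C\subset\P^2$ and a map $C\to X$ of class $\beta$. Let $W$ be the variety of pairs consisting of a smooth conic $C\subset\P^2$ and a point of $C^E$. Proposition \ref{conic}, applied to the generic plane conic, shows that $\mathcal{M}$ and $W$ are stably birational.

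The embeddings of a smooth genus $0$ curve as a plane conic are the bases of its anticanonical system up to scaling. Over any field, they form a variety isomorphic to $\PGL_3$, which is rational. So $\mathcal{M}$ is stably birational to $M_{0,0}(X,\beta)$ and, for $n\ge 3$, $W$ is stably birational to $M_{0,n}^E$. This proves (2). For $n\le 5$, the generic fiber of $W\to\Res_{E/k}\P^2$ is a dense open subset of a projective space of conics. So $W$ is rational, which proves (1).
\end{proof}

\begin{corollary}\label{counterexample}
There are a field $k$, a twisted flag variety $X$ and a curve class $\beta$ such that $X_\beta$ and all $M_{0,m}(X,\beta)$ with $m\ge 1$ are rational, while $M_{0,0}(X,\beta)$ is not stably rational.
\end{corollary}
\begin{proof}
By a theorem of Florence and Reichstein \cite{FR}, there are a field $k$ and an \'etale $k$-algebra $E$ of degree $8$ such that $M_{0,8}^E$ is not retract rational, and so not stably rational. Let $X=\Res_{E/k}\P^1$ and $\beta=(1,\ldots,1)$. Then $X$ is the variety of Borel subgroups of the quasi-split group $\Res_{E/k}\mathrm{SL}_2$, so $X_\beta=X$ is rational. Every map of class $\beta$ is a closed embedding. The claim follows from Corollary \ref{rationality} and Theorem \ref{unpointed}.
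\end{proof}

\end{document}
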